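\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\om}{\omega}
\newcommand{\z}{\zeta}
\newcommand{\s}{\sigma}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A short proof of a Bekoll\'e-Bonami theorem]{A short proof of the Bekoll\'e-Bonami theorem for kernels with integral representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weights for which a Bergman projection with kernel
$$
\frac{1}{(1-\overline z\zeta)^\gamma}\int_0^1\frac{d\nu(r)}{1-r\overline z\zeta}
$$
is bounded on $L^p$ were described by Pel\'aez, R\"atty\"a and Wick. Their theorem, including its norm estimate, is deduced here from two pointwise inequalities for the kernel, one for each direction. The proof needs no dyadic model, extrapolation or smoothness estimate. The same method settles the weak $(1,1)$ inequality.
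\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\om$ be a non-trivial finite positive Borel measure on $[0,1)$, and write $\widehat\om(r)=\om([r,1))$. We say that $\om\in\R$ if, for some $C\ge1$ and $0<\alpha\le\beta$,
\begin{equation}\label{eq:R}
C^{-1}\left(\frac{1-r}{1-t}\right)^{\alpha}\widehat\om(t)\le\widehat\om(r)\le C\left(\frac{1-r}{1-t}\right)^{\beta}\widehat\om(t),\quad 0\le r\le t<1.
\end{equation}
Equip the unit disc $\D$ with the measure $d\mu(re^{i\theta})=r\,d\om(r)\,d\theta/\pi$. The analytic functions in $L^2(\mu)$ form the Bergman space $A^2_\om$. Its reproducing kernel is $B^\om_z(\z)=K(\overline z\z)$, where
$$
K(w)=\sum_{n=0}^\infty\frac{w^n}{m_n},\qquad m_n=\int_\D|z|^{2n}\,d\mu(z).
$$
The Bergman projection and its maximal counterpart are
$$
P_\om f(z)=\int_\D K(z\overline\z)f(\z)\,d\mu(\z),\qquad
P^+_\om f(z)=\int_\D|K(z\overline\z)|f(\z)\,d\mu(\z).
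$$

By an $\om$-weight we mean a positive function $v\in L^1(\mu)$. We write $v(E)=\int_Ev\,d\mu$, and denote by $L^p_\om(v)$ and $L^{p,\infty}_\om(v)$ the Lebesgue and weak Lebesgue spaces of the measure $v\,d\mu$. The Carleson squares are the sets
$$
S(\xi,h)=\{r\xi e^{i\theta}:\ 0\le r<1,\ 1-r\le h,\ |\theta|\le\pi h\},\quad |\xi|=1,\quad h>0,
$$
so that $S(\xi,h)=\D$ when $h\ge1$. For $1<p<\infty$, let $p'=p/(p-1)$ and $\s=v^{1-p'}$. The class $B_{p,\om}$ consists of the $\om$-weights for which
$$
B_{p,\om}(v)=\sup_S\frac{v(S)\s(S)^{p-1}}{\mu(S)^p}<\infty,
$$
where $S$ runs through the Carleson squares.

For the standard measures $d\om=(1-r^2)^\eta\,dr$, $\eta>-1$, Bekoll\'e and Bonami \cite{B,BB} showed that $P_\om$ is bounded on $L^p_\om(v)$ exactly when $v\in B_{p,\om}$, and Pott and Reguera \cite{PR} found the sharp dependence of the norm on $B_{p,\om}(v)$. Our purpose is to give a short proof of the following extension, due to Pel\'aez, R\"atty\"a and Wick \cite[Theorem~2]{PRW}. Throughout, the constants implicit in $\lesssim$ and $\asymp$ depend only on $p$, $\om$ and $\gamma$.

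\begin{theorem}\label{th:main}
Let $1<p<\infty$ and $\om\in\R$, and assume that
\begin{equation}\label{eq:rep}
K(w)=\frac1{(1-w)^\gamma}\int_0^1\frac{d\nu(r)}{1-rw},\quad w\in\D,
\end{equation}
where $\gamma\ge1$ and $\nu$ is a positive measure on $[0,1]$. Then the following conditions on an $\om$-weight $v$ are equivalent:
\begin{enumerate}
\item[\rm(i)] $P^+_\om$ is bounded on $L^p_\om(v)$;
\item[\rm(ii)] $P_\om$ is bounded on $L^p_\om(v)$;
\item[\rm(iii)] $P_\om$ is bounded from $L^p_\om(v)$ to $L^{p,\infty}_\om(v)$;
\item[\rm(iv)] $v\in B_{p,\om}$.
\end{enumerate}
Furthermore,
\begin{equation}\label{eq:norms}
\begin{split}
B_{p,\om}(v)^{\frac1p}&\lesssim\|P_\om\|_{L^p_\om(v)\to L^{p,\infty}_\om(v)}\\
&\le\|P^+_\om\|_{L^p_\om(v)\to L^p_\om(v)}\lesssim B_{p,\om}(v)^{\max\left\{1,\frac1{p-1}\right\}}.
\end{split}
\end{equation}
\end{theorem}

The first inequality in \eqref{eq:norms} is not stated in \cite{PRW}; it is a by-product of the proof below.

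In \cite{PRW}, the implication (iv)$\Rightarrow$(i) is obtained as in \cite{PR}, by dominating $P_\om^+$ by model operators on two dyadic grids; see also Sehba's proof \cite{Se} for the standard measures. The implication (iii)$\Rightarrow$(iv) rests on a smoothness estimate for the kernel, which gives a lower bound on pairs of small separated squares, and on an exchange of the two squares. Duan, Hong, Wang and Wang \cite{DHWW} have recently removed the hypothesis \eqref{eq:rep} for absolutely continuous $\om$. They use the off-diagonal upper estimate of Pennanen, R\"atty\"a, Wang and Wu \cite{PRWW}, a local lower estimate for the kernel and a geometric construction. We keep \eqref{eq:rep} and use none of these results.

For the sufficiency, we dominate $|K(z\overline\z)|$ directly by the kernel of a product of two weighted averaging operators. The domination is checked by integrating over a single set, and it already contains the correct power of $B_{p,\om}(v)$. The use of two weighted averages follows Lerner \cite{L} and Cruz-Uribe, Martell and P\'erez \cite{CMP}, and our application of Jensen's inequality is a variant of the step by which Moen \cite{M} avoids extrapolation.

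For the necessity, we observe that an explicit multiple of $K$ has large real part on the whole disc, see \eqref{eq:positive}. This allows us to test on one square, of arbitrary size. The variables in the multiplier are separated by a binomial series in a M\"obius map. This device comes from the theory of Toeplitz products on the standard Bergman spaces \cite{PS,SZ}.

The same tools apply when $p=1$.

\begin{theorem}\label{th:weak}
Let $\om\in\R$ satisfy \eqref{eq:rep}. Then the following conditions on an $\om$-weight $v$ are equivalent:
\begin{enumerate}
\item[\rm(i)] $P^+_\om$ is bounded from $L^1_\om(v)$ to $L^{1,\infty}_\om(v)$;
\item[\rm(ii)] $P_\om$ is bounded from $L^1_\om(v)$ to $L^{1,\infty}_\om(v)$;
\item[\rm(iii)] there is a constant $B$ such that $\sup_{S\ni z}v(S)/\mu(S)\le Bv(z)$ for $\mu$-almost every $z\in\D$.
\end{enumerate}
\end{theorem}

This corresponds to \cite[Theorem~3]{PRW}, without the local doubling hypothesis imposed there on $\om$, and with Carleson squares in place of Euclidean discs. The reason for the latter change is given at the end of the paper.

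Section~\ref{sec:kernel} contains the kernel estimates, and Theorems~\ref{th:main} and~\ref{th:weak} are proved in Sections~\ref{sec:main} and~\ref{sec:weak}. Beyond basic measure theory, we use only the finite Vitali covering lemma and the Marcinkiewicz interpolation theorem. From now on, $\om\in\R$ satisfies \eqref{eq:rep}.

\section{Estimates for the Bergman kernel}\label{sec:kernel}

Let $W(h)=\mu(\{z\in\D:1-|z|\le h\})$, so that $\mu(S(\xi,h))=\min\{h,1\}W(h)$. The function $W$ is comparable to $\widehat\om(1-h)$ on $(0,1]$ and constant on $[1,\infty)$. Hence, by \eqref{eq:R}, we may fix $\delta=\delta(\om)\in(0,1)$ such that
\begin{equation}\label{eq:W}
W(th)\lesssim t^\beta W(h)\quad\text{and}\quad W(\delta h)\le\tfrac12W(h),\qquad 0<h\le1\le t.
\end{equation}
With the notation $D(a,r)=\{z\in\D:|z-a|<r\}$, we also have
\begin{equation}\label{eq:discs}
D(\xi,h)\subset S(\xi,h)\subset D(\xi,5h),\quad|\xi|=1,\quad h>0.
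\end{equation}

The first two estimates in the next lemma are essentially contained in \cite{PRW}. The third one replaces the smoothness estimate used there.

\begin{lemma}\label{le:kernel}
Let $0<h\le1$ and $w\in\D$. Then
\begin{gather}
K(1-h)\asymp\frac1{hW(h)},\label{eq:diagonal}\\
|K(w)|\le2K(1-h)\quad\text{if }|1-w|\ge h,\label{eq:size}\\
\Re\left[\left(\Big(\frac{1-w}h\Big)^{\gamma}+\Big(\frac{1-w}h\Big)^{\gamma+1}\right)K(w)\right]\ge K(1-h).\label{eq:positive}
\end{gather}
\end{lemma}

\begin{proof}
We have $m_n\ge(1-\frac h4)^{2n}W(\frac h4)\gtrsim(1-\frac h2)^nW(h)$ and $1-h\le(1-\frac h2)^2$. Summing a geometric series gives $K(1-h)\lesssim1/(hW(h))$. On the other hand, if $n\ge1/h$, then Fubini's theorem and \eqref{eq:W} yield
$$
m_n\le\int_\D e^{-(1-|z|)/h}\,d\mu(z)=\int_0^\infty W(th)e^{-t}\,dt\lesssim W(h).
$$
For $h\le\frac12$ we have $\sum_{n\ge1/h}(1-h)^n\ge1/(8h)$, and \eqref{eq:diagonal} follows. For $h>\frac12$ it suffices to use $K(1-h)\ge1/m_0$.

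Put $u=1-w$, so that $\Re u>0$ and
$$
K(w)=u^{-\gamma}\int_0^1\frac{d\nu(r)}{1-r+ru}.
$$
If $|u|\ge h$, then $|1-r+ru|\ge\max\{1-r,r|u|\}\ge\frac12(1-r+rh)$, which gives \eqref{eq:size}. Finally,
$$
\frac{h+u}{1-r+ru}-\frac h{1-r+rh}=\frac1{1-r+rh}\cdot\frac{rh^2+(1-r)u}{1-r+ru}.
$$
The numerator and the denominator of the last fraction both have their arguments between $0$ and $\arg u$. Since $|\arg u|<\pi/2$, the right-hand side has non-negative real part. Integrating against $h^{-\gamma-1}d\nu(r)$ gives \eqref{eq:positive}.
\end{proof}

\section{The Bekoll\'e-Bonami characterization}\label{sec:main}

For $a\in\D$, let $D_a=D(a,9(1-|a|)/\delta)$ and $3D_a=D(a,27(1-|a|)/\delta)$. Each $D_a$ contains a Carleson square, and so has positive measure. For an $\om$-weight $v$, define
$$
A_vf(a)=\frac1{v(3D_a)}\int_{D_a}|f|v\,d\mu,\quad a\in\D.
$$
As in \cite{NTV}, the enlarged disc in the denominator makes the bounds for $A_v$ independent of the weight.

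\begin{lemma}\label{le:average}
For $t>0$, let $\Omega_t$ be the union of the sets $D_a$ for which $A_vf(a)>t$. Then $v(\Omega_t)\le\|f\|_{L^1_\om(v)}/t$. For $1<q<\infty$, the operator $A_v$ is bounded on $L^q_\om(v)$, with a bound depending only on $q$.
\end{lemma}

\begin{proof}
A compact set $F\subset\Omega_t$ is covered by finitely many of these $D_a$. By Vitali's lemma there are disjoint $D_{a_j}$ among them such that $F\subset\bigcup_j3D_{a_j}$. Thus
$$
v(F)\le\sum_jv(3D_{a_j})\le\frac1t\sum_j\int_{D_{a_j}}|f|v\,d\mu\le\frac{\|f\|_{L^1_\om(v)}}t,
$$
and the first assertion follows. Since $\{A_vf>t\}\subset\Omega_t$ and $\|A_vf\|_\infty\le\|f\|_\infty$, interpolation gives the second.
\end{proof}

The next lemma contains all the geometry that we need.

\begin{lemma}\label{le:geometry}
For $z,\z\in\D$ there are a Carleson square $S$ and a Borel set $T\subset S$ such that $\mu(T)\asymp\mu(S)$, $|K(z\overline\z)|\lesssim1/\mu(S)$, and
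$$
z,\z\in D_a\subset3D_a\subset S,\quad a\in T.
$$
\end{lemma}

\begin{proof}
Let $h=\frac12|1-z\overline\z|\in(0,1)$, write $z=|z|\xi$ with $|\xi|=1$, and take
$$
T=\{a\in S(\xi,h):1-|a|>\delta h\},\qquad S=S(\xi,32h/\delta).
$$
By \eqref{eq:W}, both $\mu(T)=h(W(h)-W(\delta h))$ and $\mu(S)$ are comparable to $hW(h)$. The bound for $K$ now follows from \eqref{eq:diagonal} and \eqref{eq:size}. If $a\in T$, then $|a-\xi|<5h$ and the radius of $D_a$ lies between $9h$ and $9h/\delta$. Since $|\xi-z|\le2h$ and $|z-\z|\le2h$, we get $z,\z\in D_a$. Moreover, $3D_a\subset D(\xi,32h/\delta)\subset S$ by \eqref{eq:discs}.
\end{proof}

\begin{proposition}\label{pr:upper}
Let $1<p<\infty$, $v\in B_{p,\om}$ and $M=B_{p,\om}(v)^{\max\{1,\frac1{p-1}\}}$. Then
\begin{equation}\label{eq:factor}
|K(z\overline\z)|\lesssim M\int_\D\frac{1_{D_a}(z)}{v(3D_a)}\,\frac{1_{D_a}(\z)}{\s(3D_a)}\,v(a)\s(a)\,d\mu(a),\quad z,\z\in\D.
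\end{equation}
\end{proposition}

\begin{proof}
The function $\s$ is an $\om$-weight and $B_{p',\om}(\s)=B_{p,\om}(v)^{1/(p-1)}$. Hence the assertion is unchanged when $(p,v,z)$ and $(p',\s,\z)$ are interchanged, and we may assume that $p\ge2$. Take $S$ and $T$ from Lemma~\ref{le:geometry}. Since $v\s=\s^{2-p}$ and $x\mapsto x^{2-p}$ is convex and non-increasing, Jensen's inequality gives
$$
\int_Tv\s\,d\mu\ge\mu(T)^{p-1}\s(T)^{2-p}\gtrsim\mu(S)^{p-1}\s(S)^{2-p}.
$$
Therefore the integral in \eqref{eq:factor} is at least
$$
\frac1{v(S)\s(S)}\int_Tv\s\,d\mu\gtrsim\frac{\mu(S)^{p-1}}{v(S)\s(S)^{p-1}}\ge\frac1{M\mu(S)}\gtrsim\frac{|K(z\overline\z)|}M.\qedhere
$$
\end{proof}

For the converse direction, we show that $P_\om$ controls the average over each Carleson square.

\begin{proposition}\label{pr:lower}
Let $1\le p<\infty$, and let $v$ be an $\om$-weight such that $\|P_\om g\|_{L^{p,\infty}_\om(v)}\le N\|g\|_{L^p_\om(v)}$ for all bounded $g$. If $f\ge0$ is bounded and vanishes outside a Carleson square $S$, then
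\begin{equation}\label{eq:mean}
\frac{v(S)^{1/p}}{\mu(S)}\int_Sf\,d\mu\lesssim N\|f\|_{L^p_\om(v)}.
\end{equation}
\end{proposition}

\begin{proof}
Write $S=S(\xi,h)$ with $h\le1$, and put
$$
a=(1-h)\xi,\qquad\varphi(z)=\frac{a-z}{1-\overline az},\qquad k(z)=\frac{1-\overline az}{6h}.
$$
On $S$ we have $|\varphi|\le1$, and also $|k|\le1$ because $|1-\overline az|\le h+|\xi-z|$. The usual identity for $1-\varphi(z)\overline{\varphi(\z)}$ reads
$$
\frac{1-z\overline\z}h=\frac{36}{2-h}\,k(z)\overline{k(\z)}\left(1-\varphi(z)\overline{\varphi(\z)}\right).
$$
The left-hand side and the three non-constant factors on the right have positive real parts, so principal powers may be taken factor by factor. Thus
$$
\Big(\frac{1-z\overline\z}h\Big)^s=\Big(\frac{36}{2-h}\Big)^s\sum_{n=0}^\infty(-1)^n\binom sn(k^s\varphi^n)(z)\,\overline{(k^s\varphi^n)(\z)}.
$$
Here $\sum_n|\binom sn|^{1/2}<\infty$ for $s\ge1$: the sum terminates if $s=1$, and $\binom sn=O(n^{-s-1})$ if $s>1$. Adding the expansions for $s=\gamma$ and $s=\gamma+1$ and relabelling the terms, we obtain
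$$
\Big(\frac{1-z\overline\z}h\Big)^\gamma+\Big(\frac{1-z\overline\z}h\Big)^{\gamma+1}=\sum_nc_n\psi_n(z)\overline{\psi_n(\z)},\quad z,\z\in S,
$$
where $|\psi_n|\le1$ on $S$ and $\Lambda=\sum_n|c_n|^{1/2}\lesssim1$.

Let $\tau=K(1-h)\int_Sf\,d\mu$, which we may assume to be positive. Multiply the last expansion by $K(z\overline\z)f(\z)$, a bounded function of $\z$, and integrate over $S$. By \eqref{eq:positive},
$$
\tau\le\sum_n|c_n|\,|P_\om(\overline{\psi_n}f)(z)|,\quad z\in S.
$$
Consequently, the sets $\{|c_n|^{1/2}|P_\om(\overline{\psi_n}f)|>\tau/(2\Lambda)\}$ cover $S$. Applying the hypothesis to each of them gives
$$
\tau^pv(S)\le\left(2\Lambda N\|f\|_{L^p_\om(v)}\right)^p\sum_n|c_n|^{p/2}\le\left(2\Lambda^2N\|f\|_{L^p_\om(v)}\right)^p.
$$
Since $K(1-h)\asymp1/\mu(S)$ by \eqref{eq:diagonal}, this is \eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and the middle inequality in \eqref{eq:norms} follow from $|P_\om f|\le P^+_\om|f|$ and Chebyshev's inequality.

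Assume (iii), and let $N$ be the weak type norm. The function $f=1_S\min\{\s,n\}$ satisfies $f^pv\le f$, so \eqref{eq:mean} gives
$$
v(S)^{1/p}\left(\int_S\min\{\s,n\}\,d\mu\right)^{1/p'}\lesssim N\mu(S).
$$
Letting $n\to\infty$ we obtain $B_{p,\om}(v)^{1/p}\lesssim N$, and hence (iv).

Assume (iv), and let $f,g\ge0$. Since $\s^pv=\s$, multiplication by $\s$ is an isometry of $L^p_\om(\s)$ onto $L^p_\om(v)$. By \eqref{eq:factor}, Fubini's theorem, H\"older's inequality and Lemma~\ref{le:average},
\begin{align*}
\int_\D P^+_\om(\s f)\,g\,v\,d\mu
&\lesssim M\int_\D(\s A_\s f)(A_vg)\,v\,d\mu\\
&\le M\|A_\s f\|_{L^p_\om(\s)}\|A_vg\|_{L^{p'}_\om(v)}
\lesssim M\|\s f\|_{L^p_\om(v)}\|g\|_{L^{p'}_\om(v)}.
\end{align*}
Duality now yields (i) and the last inequality in \eqref{eq:norms}.
\end{proof}

\section{Weak type inequality for $p=1$}\label{sec:weak}

\begin{proof}[Proof of Theorem~\ref{th:weak}]
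As before, (i) implies (ii). Assume (ii), with norm $N$. Applying \eqref{eq:mean} to the characteristic functions of the Borel subsets of $S$, we see that $v(S)/\mu(S)\lesssim Nv$ almost everywhere on $S$. Each Carleson square lies in a square $S(e^{i\theta},h)$ of comparable measure with $\theta$ and $h$ rational. There are countably many of these, so (iii) follows.

Assume (iii). Let $z\in\D$, let $\z$ be a point at which the inequality in (iii) holds, and take $S$ and $T$ from Lemma~\ref{le:geometry}. Both $v(\z)$ and $v(T)/\mu(T)$ are at least $v(S)/(B\mu(S))$, and therefore
$$
|K(z\overline\z)|\lesssim B^2\frac{v(\z)v(T)}{v(S)^2}\le B^2v(\z)\int_\D\frac{1_{D_a}(z)1_{D_a}(\z)}{v(3D_a)^2}\,v(a)\,d\mu(a).
$$
We conclude by removing an exceptional set, as is customary for sparse forms. Let $f\ge0$ with $\|f\|_{L^1_\om(v)}=1$, let $t>0$, and put $E=\{P^+_\om f>t\}\setminus\Omega_t$. If $A_vf(a)>t$, then $D_a\subset\Omega_t$, and hence $A_v1_E(a)=0$. Moreover, Lemma~\ref{le:average} gives
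$$
\int_\D\min\{A_vf,t\}^2\,v\,d\mu=\int_0^t2s\,v(\{A_vf>s\})\,ds\le2t.
$$
The kernel estimate, the Cauchy-Schwarz inequality and Lemma~\ref{le:average} with $q=2$ now yield
$$
tv(E)\le\int_E(P^+_\om f)\,v\,d\mu\lesssim B^2\int_\D\min\{A_vf,t\}\,(A_v1_E)\,v\,d\mu\lesssim B^2\sqrt{tv(E)}.
$$
Thus $tv(E)\lesssim B^4$. Since $tv(\Omega_t)\le1$, we obtain (i).
\end{proof}

In the arXiv version of \cite{PRW}, the supremum in (iii) is taken over all Euclidean discs containing $z$. That condition implies (iii) by \eqref{eq:W} and \eqref{eq:discs}, but it is strictly stronger, and hence not necessary for (i). Indeed, for the area measure the weight $v(z)=1+|z|^{-1}1_{\{\Re z>0\}}(z)$ satisfies (iii). It equals $1$ on the left half of $\D$, while its average over $D(0,2|z|)$ tends to infinity as $z\to0$.

\end{document}
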